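\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amssymb}
\newcommand{\hyp}{\mathbb H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{P\'al's isominwidth problem for $\lambda$-convex bodies in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among horocyclically convex bodies of minimal Lassak width $w$ in $\hyp^2$, the regular horocyclic triangle has the least area, whereas general convex bodies of width $w$ may have arbitrarily small area. We study the classes in between, whose boundaries have curvature at least $\lambda\in(0,1)$. We extend the extremality of the regular triangle, with linear stability, to $\lambda\geq \sinh w/(\cosh w+\frac14)$. For small $\lambda$, we show that the unique minimizer is instead a rhombus with curved sides. If $w$ is below an absolute constant, then we find the minimizers for every $\lambda$. For the other widths, an interval of values of $\lambda$ of length $O(e^{-w})$ remains open. The analogous problem for the inradius is solved for all $\lambda$ and $w$.
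\end{abstract}

\maketitle

\section{Introduction}

The minimal width of a convex body in $\mathbb R^2$ is the width of the narrowest strip containing it. P\'al \cite{Pal} showed in 1921 that equilateral triangles have the least area when the minimal width is prescribed. The spherical problem was settled by Bezdek and Blekherman \cite{BB} and by Freyer and Sagmeister \cite{FrS}, and the stability of P\'al's inequality is due to Lucardesi and Zucco \cite{LZ}.

In $\hyp^2$, we follow Lassak \cite{Las}. The width of a convex body $K$ with respect to a supporting line $H$ is the largest distance of a point of $K$ from $H$, and $w(K)$ is the minimum of these widths. We denote area by $V$, and call $K$ h-convex if it is an intersection of horodiscs. Our starting point is the following result.

\begin{theorem}[B\"or\"oczky, Freyer, Sagmeister \cite{BFS}]\label{thm:BFS}
Let $w>0$. The areas of the convex bodies $K\subset\hyp^2$ with $w(K)\geq w$ have infimum zero. Among the h-convex ones, the regular horocyclic triangle of minimal width $w$ is the unique minimizer.
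\end{theorem}

Fodor, Robock and Sagmeister \cite{FRS} proved the analogous statement for intersections of discs of a fixed radius at least $w$. Fodor and Sagmeister \cite{FoS} then obtained stability estimates of the optimal linear order, also for h-convex bodies, improving the square root estimate of \cite{BFS}. All these positive results require the boundary to have curvature at least $1$. We consider weaker curvature bounds, which interpolate between the two halves of Theorem~\ref{thm:BFS}.

Let $0<\lambda\leq1$. A \emph{$\lambda$-disc} is the closed convex region bounded by a complete curve of constant curvature $\lambda$, that is, by a horocycle if $\lambda=1$ and by a hypercycle otherwise. Bounded arcs of such curves are \emph{$\lambda$-arcs}. A convex body is \emph{$\lambda$-convex} if it is an intersection of $\lambda$-discs. Given $\lambda$ and $w$, we call $K$ \emph{admissible} if it is $\lambda$-convex and $w(K)\geq w$. A \emph{minimizer} is an admissible body of least area, and uniqueness is always meant up to isometry. The problem is governed by the quantity
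\[
m=\frac{\sinh w}{\lambda}-\cosh w>-1 .
\]
Let $T=T_{\lambda,w}$ be the regular triangle of minimal width $w$ whose sides are $\lambda$-arcs (see Section~\ref{sec:bodies}).

\begin{theorem}\label{thm:T}
If $m\leq\frac14$, that is, $\sinh w/(\cosh w+\frac14)\leq\lambda\leq1$, then $T$ is the unique minimizer. Moreover, an admissible $K$ with $V(K)\leq V(T)+\varepsilon$ is within Hausdorff distance $c\,\varepsilon$ of a congruent copy of $T$, where $c$ depends only on $\lambda$ and $w$.
\end{theorem}

The case $\lambda=1$ is the h-convex result of \cite{BFS} and \cite{FoS}. For smaller $\lambda$ a new extremal body appears. It is the \emph{rhombus} $Q=Q_{\lambda,w}$, which is bounded by four congruent $\lambda$-arcs. Its half-diagonals $L$ and $h$ satisfy $\sinh h\cosh L=\sinh w$, and $L$ is a root of the explicit function \eqref{eq:G}. It is defined for large $m$ in Lemma~\ref{lem:Q}, and
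\begin{equation}\label{eq:VQ}
V(Q)=\frac{4\lambda}{\sqrt{1-\lambda^2}}\,\bigl(\log m+O(1)\bigr).
\end{equation}

\begin{theorem}\label{thm:main}
There are absolute constants $w_0,C>0$ with the following properties.
\begin{itemize}
\item[(a)] For each $w\leq w_0$ there is a $\lambda_c(w)\in(0,1)$ such that the unique minimizer is $T$ if $\lambda>\lambda_c(w)$, and is $Q$ if $\lambda<\lambda_c(w)$. If $\lambda=\lambda_c(w)$, then the minimizers are exactly $T$ and $Q$. Here
\[
\lambda_c(w)\sim\frac{w^2}{4\sqrt3\,\log(1/w)}\qquad\text{as }w\to0 .
\]
\item[(b)] If $w\geq w_0$ and $m\geq C$, that is, $\lambda\leq\sinh w/(\cosh w+C)$, then $Q$ is the unique minimizer.
\end{itemize}
\end{theorem}

In particular, for every $\lambda<1$ the triangle ceases to be optimal when $w$ is large, so h-convexity is the weakest of these conditions under which it is optimal for all widths. Also, for fixed $w$ the least area is asymptotic to $4\lambda\log(1/\lambda)$ as $\lambda\to0$. This is a sharp quantitative form of the first half of Theorem~\ref{thm:BFS}.

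We expect that every minimizer is a regular triangle or a rhombus. We have not proved this when $w>w_0$ and $\frac14<m<C$. For fixed $\lambda$, this exceptional range lies in an interval of widths of length at most $\log(4C)$. For fixed $w$, it is an interval of values of $\lambda$ of length $O(e^{-w})$. For the inradius no parameters are left out.

\begin{theorem}\label{thm:inradius}
For $0<\lambda<1$ and $w>0$, the least inradius of an admissible body is $\min\{r,r_*\}$, where
\begin{equation}\label{eq:radii}
\cosh(w-2r)+\frac{\sinh(w-2r)}{\lambda}=\frac{4+m}3,\quad 0<r<\frac w2,
\qquad \coth r_*=\frac1\lambda+\frac1{\sinh w}.
\end{equation}
It is attained by $T$ if $r\leq r_*$, and by a lens bounded by two $\lambda$-arcs if $r_*\leq r$.
\end{theorem}

The idea of attaching three spikes to the incircle goes back to P\'al, and we use it as in \cite{BFS,FRS}. It carries over directly if $m\leq0$. For $m>0$ the three spikes need not exist, and most of our work concerns this case. The long thin bodies of \cite{BFS}, and the geodesic rhombi in a remark there, suggested the shape of $Q$. Lenses are known to be extremal in reverse isoperimetric problems for $\lambda$-convex bodies \cite{Dra,DT}; in our area problem they turn out to be slightly worse than $Q$.

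Section~\ref{sec:prelim} collects the facts we need about $\lambda$-arcs and spikes. Section~\ref{sec:bodies} introduces the extremal bodies and proves Theorem~\ref{thm:inradius}. Theorem~\ref{thm:T} is proved in Section~\ref{sec:T}. In Section~\ref{sec:long} we show that only $T$ and $Q$ can be minimizers when $m$ is large, and in Section~\ref{sec:transition} we compare them to obtain Theorem~\ref{thm:main}.

\section{$\lambda$-convex sets in the hyperbolic plane}\label{sec:prelim}

We use the hyperboloid model with $\ip xy=-x_0y_0+x_1y_1+x_2y_2$. The distance $|xy|$ is given by $\cosh|xy|=-\ip xy$, and $[x,y,z]$ denotes a geodesic triangle. If $N$ is a unit tangent vector at $z$, then $\ip xN$ is the hyperbolic sine of the signed distance of $x$ from the line through $z$ orthogonal to $N$. We write $A\ll B$, $B\gg A$ or $A=O(B)$ if $|A|\leq cB$ for an absolute constant $c$, and $A\asymp B$ if $A\ll B\ll A$.

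We recall Euler's area formula
\begin{equation}\label{eq:Euler}
\tan\frac{V([x,y,z])}2=\frac{|\det(x,y,z)|}{1+\cosh|xy|+\cosh|yz|+\cosh|zx|}.
\end{equation}
The area $\Delta$ of a right triangle with legs $s,s'$ and hypotenuse $\ell$ satisfies $\tan\frac\Delta2=\tanh\frac s2\tanh\frac{s'}2$, and hence
\begin{equation}\label{eq:right}
\frac{\partial\Delta}{\partial s}=\frac{\sinh s'}{1+\cosh\ell}.
\end{equation}

\subsection{$\lambda$-discs and $\lambda$-arcs}

The $\lambda$-disc with boundary point $z$ and inner unit normal $N$ at $z$ is
\[
D(z,N)=\{x:\ \ip xN\geq\lambda(\cosh|xz|-1)\}.
\]
If $\lambda<1$, then we always write $\lambda=\tanh d$. In this case $D(z,N)=\{x:\ip xn\leq\sinh d\}$ for the unit vector $n=-(N+\lambda z)\cosh d$.

We use the following standard facts (see \cite{GR,Dra,DT}). A $\lambda$-convex body $K$ lies in $D(z,N)$ whenever $N$ is an inner unit normal of $K$ at $z\in\partial K$, and it contains both $\lambda$-arcs joining any two of its points. A simple closed curve made of finitely many $\lambda$-arcs, which bulge outwards and meet at interior angles at most $\pi$, bounds a $\lambda$-convex body.

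A $\lambda$-arc $x(s)$, parametrized by arc length and with inner normal $N(s)$, satisfies
\begin{equation}\label{eq:frenet}
x''=x+\lambda N,\qquad N'=-\lambda x'.
\end{equation}
Let $\kappa=\sqrt{1-\lambda^2}$; for $\lambda=1$ the formulas below are understood as limits. If the arc has length $s$ and chord $\ell$, then $t=\cosh\ell-1$ equals $(\cosh\kappa s-1)/\kappa^2$. The angle $\xi=\xi(\ell)$ between the arc and its chord is given by $\sin\xi=\lambda\tanh\frac\ell2$. We associate with the arc the number
\begin{equation}\label{eq:g}
g=\frac1\kappa\tanh\frac{\kappa s}2=\sqrt{\frac t{2+\kappa^2t}}=\frac{\tanh(\ell/2)}{\cos\xi}.
\end{equation}

\begin{lemma}\label{lem:var}
If a $\lambda$-arc moves smoothly, and $J_0,J_1$ are the normal velocities at its endpoints, then it sweeps signed area at the rate $g\cdot(J_0+J_1)$.
\end{lemma}
\begin{proof}
As the curvature does not change, the normal velocity $J$ solves $J''=\kappa^2J$ along the arc. Every solution satisfies $\int_0^sJ=g\cdot(J(0)+J(s))$.
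\end{proof}

Let $S(\ell)$ be the area between a $\lambda$-arc and its chord of length $\ell$. By Lemma~\ref{lem:var},
\begin{equation}\label{eq:Sprime}
S'(\ell)=g\sin\xi=\tanh\frac\ell2\,\tan\xi=\frac{\lambda\tanh^2(\ell/2)}{\sqrt{1-\lambda^2\tanh^2(\ell/2)}}.
\end{equation}
For $\lambda<1$ put $\theta=\theta(\ell)=\kappa s/2$. The Gauss--Bonnet formula gives $S=\lambda s-2\xi$, and we have
\begin{equation}\label{eq:theta}
\begin{gathered}
\sinh\theta=\frac{\sinh(\ell/2)}{\cosh d},\qquad \tan\xi=\sinh d\,\tanh\theta,\\
g\leq\cosh d,\qquad S'\leq\sinh d,\qquad S=(2\theta+O(1))\sinh d .
\end{gathered}
\end{equation}
If a convex polygon $P$ with sides $\ell_i$ is inscribed in a $\lambda$-convex body $K$, then
\begin{equation}\label{eq:polygon}
V(K)\geq V(P)+\textstyle\sum_iS(\ell_i).
\end{equation}
Similarly, $V(K)\geq2S(\operatorname{diam}K)$.

\subsection{Spikes}

Fix a disc $B=B(p,\varrho)$. For $z\in\partial B$, let $D_z\supset B$ be the $\lambda$-disc with $z\in\partial D_z$. Put
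\[
u=\cosh\varrho-\lambda\sinh\varrho,\qquad v=\lambda\cosh\varrho-\sinh\varrho .
\]
For a point $x$ with $R=|px|>\varrho$, we write $\eta=\cosh R-\cosh\varrho=ut$. The definition of $D(z,N)$ gives
\begin{equation}\label{eq:Dz}
x\in D_z\iff \sinh R\,\cos\angle(x,p,z)\leq\sinh\varrho-vt=\frac{\lambda-v\cosh R}{u}.
\end{equation}
Thus $I(x)=\{z\in\partial B:x\notin D_z\}$ is an open arc. Its half-angle $\beta$ is determined by equality in \eqref{eq:Dz}, and increases with $R$.

The \emph{spike} with apex $x$ is bounded by its \emph{base} $I(x)$ and the two $\lambda$-arcs from $x$ that touch $B$ at the endpoints of $I(x)$. Their chords $\ell$ satisfy $\cosh\ell-1=t$. The spike lies in the sector at $p$ over its base, and is contained in every $\lambda$-convex body containing $B$ and $x$. We write $\sigma(\eta)$ for its area.

Let $\alpha$ be the angle at $x$ between these arcs and the segment $[x,p]$. By \eqref{eq:frenet}, $\ip pN+\lambda\ip p{x(s)}$ is constant along a $\lambda$-arc, so $\sinh R\sin\alpha=\sinh\varrho+\lambda\eta$. In particular, $\sin\alpha<1$. Moving $x$ radially, Lemma~\ref{lem:var} yields
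\begin{equation}\label{eq:sigma}
\sigma'(\eta)=\frac{2g\sin\alpha}{\sinh R}
=2g\cdot\frac{\sinh\varrho+\lambda\eta}{\cosh\varrho+1+\eta}\cdot\frac1{\cosh\varrho-1+\eta}.
\end{equation}

\section{Triangles, rhombi and lenses, and the least inradius}\label{sec:bodies}

\subsection{The regular triangle}

Let $\chi(\delta)=\cosh\delta+\lambda^{-1}\sinh\delta$. If $\varrho<w/2$ and $R=w-\varrho$, then $u\sinh R-v\cosh R=\lambda m$ and $2u\sinh R=\lambda(m+\chi(w-2\varrho))$. Hence \eqref{eq:Dz} gives
\begin{equation}\label{eq:beta}
\cos^2\frac\beta2=\frac{1+m}{m+\chi(w-2\varrho)} .
\end{equation}
So $\beta$ is strictly decreasing in $\varrho$, and $\beta=\pi/3$ exactly for the radius $r$ in \eqref{eq:radii}, which exists as $\chi(0)<(4+m)/3<\chi(w)$. We define $T$ as the union of $B(p,r)$ and three non-overlapping spikes with apexes $q_1,q_2,q_3$ at distance $w-r$ from $p$. Then $T=D_{z_1}\cap D_{z_2}\cap D_{z_3}$, where $z_j\in\partial B(p,r)$ is opposite to $q_j$.

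\begin{lemma}\label{lem:widthT}
We have $w(T)=w$.
\end{lemma}
\begin{proof}
As $T\subset B(p,w-r)$, we have $w(T)\leq w$. Since $B(q_j,w)\subset D_{z_j}$, all points and all tangent lines of the side opposite to $q_j$ are at distance at least $w$ from $q_j$. Now let $N$ be an inner unit normal at $q_1$. If the ray in direction $N$ meets the opposite side, then the width with respect to $N$ is at least $w$. Otherwise, by symmetry, $N$ lies between the direction of $q_3$ and the inner normal $N'$ at $q_1$ of the side $q_1q_2$. Then $\ip{q_3}N\geq\ip{q_3}{N'}\geq\sinh w$.
\end{proof}

\subsection{Rhombi and lenses}\label{ssec:rhombi}

Let $\lambda<1$. For $L,h>0$ put
\[
o=(1,0,0),\quad a=(\cosh L,\sinh L,0),\quad b=(\cosh L,-\sinh L,0),\quad q_h^\pm=(\cosh h,0,\pm\sinh h).
\]
Let $H_h^\pm=\{x_2=\pm x_0\tanh h\}$ be the line through $q_h^\pm$ orthogonal to $[o,q_h^\pm]$. The hyperbolic sine of the signed distance of $x$ from $H^\pm_h$ is $x_0\sinh h\mp x_2\cosh h$. Define $h_L$ by
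\[
\sinh h_L\cosh L=\sinh w,
\]
so that $a$ and $b$ are at distance $w$ from $H^\pm_{h_L}$. Let $Q_L$ be obtained from the quadrilateral $a\,q_{h_L}^+\,b\,q_{h_L}^-$ by replacing its sides with $\lambda$-arcs bulging outwards. The length $\ell$ of the sides of this quadrilateral, and its half-angle $\gamma$ at $q^+_{h_L}$, satisfy
\[
\cosh^2\ell=\cosh^2L+\sinh^2w,\qquad\tan\gamma=\sinh L/\sinh w .
\]

The two $\lambda$-arcs joining $a$ and $b$ bound the lens
\begin{equation}\label{eq:lens}
\Lambda_L=\{x:\ x_0\sinh(d-\varrho)+|x_2|\cosh(d-\varrho)\leq\sinh d\},\quad\text{where }\sinh(d-\varrho)=\frac{\sinh d}{\cosh L}.
\end{equation}
It is the intersection of two $\lambda$-discs touching $B(o,\varrho)$ at opposite points. We have $\varrho=h_L$ exactly when $\varrho=r_*$. For the corresponding value $L=L_*$, we put $\Lambda=\Lambda_{L_*}=Q_{L_*}$. From $\cosh L_*=\sinh w/\sinh r_*$ we obtain
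\begin{equation}\label{eq:Lstar}
\sinh L_*=\sqrt{M^2+2M}\,\cosh d,\qquad\text{where } M=\frac{\sinh w}{\sinh d\cosh d}.
\end{equation}

\begin{lemma}\label{lem:widthQ}
If $\frac12\leq\tan\gamma\tan\xi(\ell)\leq1$, and the angle of $Q_L$ at $a$ is less than $\pi$, then $Q_L$ is admissible. In particular, $\Lambda$ is admissible.
\end{lemma}
\begin{proof}
The angle at $q=q^+_{h_L}$ is $2(\gamma+\xi)\leq\pi$, so $Q_L$ is $\lambda$-convex. Let a supporting line roll from $H^+_{h_L}$ along the side $qa$, until its inner normal $N$ points from $a$ to $b$. Initially $\ip bN=\sinh w$. By symmetry, it suffices to show that $\ip bN$ never decreases.

At $q$, the normal turns towards $b$ through the angle $\frac\pi2-\gamma-\xi$. This angle is at most $\gamma$ because $\tan\xi\geq\frac12\cot\gamma\geq\cot2\gamma$. So $N$ does not pass the direction of $b$, and $\ip bN'=-\lambda\ip b{x'}\geq0$ at the start of the side. Along the side, $\ip bN''=\lambda(\cosh|bx|-\lambda\ip bN)>0$. At $a$, the normal again turns towards $b$.

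For $\Lambda$ we have $\gamma+\xi=\frac\pi2$, and the angle at $a$ is $2\xi(2L_*)<\pi$.
\end{proof}

\subsection{Three spikes or one long spike}

\begin{prop}\label{prop:AB}
Let $B=B(p,\varrho)$ be a largest disc in an admissible body $K$, and let $\varrho<w/2$. Then one of the following holds.
\begin{itemize}
\item[(A)] $K$ contains three spikes with apexes at distance $w-\varrho$ from $p$, whose bases are separated by three points of $\partial B\cap\partial K$. In this case $\varrho\geq r$.
\item[(B)] $K$ contains a point $x$ with $\cosh|px|=\cosh\varrho+ut$ and $t>0$, where
\begin{equation}\label{eq:B}
\sinh w\leq\sinh2\varrho+(\sinh2\varrho-\lambda\cosh2\varrho)\,t .
\end{equation}
In this case $v\sinh w\leq\lambda\sinh\varrho$, that is, $\varrho\geq r_*$.
\end{itemize}
\end{prop}
\begin{proof}
By the maximality of $B$, no open half-circle contains $Z=\partial B\cap\partial K$. For $z\in Z$ we have $K\subset D_z$, so $I(x)\cap Z=\emptyset$ for all $x\in K\setminus B$. Choose $x_z\in K$ at distance at least $w$ from the tangent line at $z$. Then $|px_z|\geq w-\varrho>\varrho$. Let $z^*\in\partial B$ be opposite to $z$.

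Suppose that $z^*\in I(x_z)$ for all $z\in Z$. Then $Z$ contains no opposite points, so $p$ is interior to a triangle with vertices $z_1,z_2,z_3\in Z$. The arc $I(x_{z_j})$ contains $z_j^*$ and avoids $Z$, so it lies between the other two vertices. Moving the points $x_{z_j}$ towards $p$ gives (A). As $\beta\leq\pi/3$, \eqref{eq:beta} yields $\varrho\geq r$.

Otherwise some $x=x_z$ lies in $D_z\cap D_{z^*}$. For $X=\sinh|px|\cos\angle(x,p,z^*)$, \eqref{eq:Dz} and the choice of $x$ give
\[
|X|\leq\sinh\varrho-vt,\qquad \sinh w\leq\sinh\varrho\cosh|px|+X\cosh\varrho .
\]
This proves \eqref{eq:B}, in which the coefficient $u\sinh\varrho-v\cosh\varrho$ of $t$ must be positive. It also proves $vt\leq\sinh\varrho$. If $v>0$, then multiplying \eqref{eq:B} by $v$ gives
\[
v\sinh w\leq\sinh\varrho\,(u\sinh\varrho+v\cosh\varrho)=\lambda\sinh\varrho .
\]
For $v\leq0$ this inequality is trivial.
\end{proof}

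\begin{proof}[Proof of Theorem~\ref{thm:inradius}]
The lower bound follows from Proposition~\ref{prop:AB} and $r<w/2$. Both $T$ and $\Lambda$ are admissible. Each is an intersection of $\lambda$-discs $\{\ip x{n_j}\leq\sinh d\}$ touching a disc $B(p,\varrho_0)$ at equally spaced points, where $\varrho_0=r$ or $\varrho_0=r_*$. The mean of the $n_j$ is $-\sinh(d-\varrho_0)\,p$. If $B(q,\varrho)$ lies in the intersection, then $\ip q{n_j}\leq\sinh(d-\varrho)$ for all $j$, so $\sinh(d-\varrho_0)\cosh|pq|\leq\sinh(d-\varrho)$. For $\varrho_0=\min\{r,r_*\}<d$ this implies $\varrho\leq\varrho_0$.
\end{proof}

\section{The isominwidth theorem for triangles, and its stability}\label{sec:T}

For $r\leq\varrho\leq w/2$, let $f(\varrho)$ be the area of the union of $B(p,\varrho)$ and three non-overlapping spikes with apexes at distance $w-\varrho$ from $p$. Then $f(r)=V(T)$ and $f(w/2)=V(B(p,w/2))$. Monotonicity statements for related functions are central in \cite{BFS,FoS}; here Lemma~\ref{lem:var} gives a short proof.

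\begin{lemma}\label{lem:f}
We have $f'>0$ on $[r,w/2)$. Consequently, if an admissible $K$ has inradius at least $w/2$ or satisfies \textup{(A)}, then $V(K)\geq V(T)$, with equality only if $K$ is congruent to $T$.
\end{lemma}
\begin{proof}
As $\varrho$ grows, the circular part of the boundary moves outwards with unit speed. Each of the six $\lambda$-arcs has outer normal velocity $1$ at its point of tangency and $-\sin\alpha$ at the apex. Therefore
\[
f'(\varrho)=(2\pi-6\beta)\sinh\varrho+6g\,(1-\sin\alpha)>0 .
\]
The inequality for $K$ follows. Equality forces $\varrho=r$, and then $K$ contains a copy of $T$.
\end{proof}

\begin{lemma}\label{lem:B}
If $m\leq\frac14$ and \textup{(B)} holds, then $m>0$, $r_*>r$ and $V(K)\geq f(\varrho)\geq f(r_*)>V(T)$.
\end{lemma}
\begin{proof}
The inequality $\varrho\geq r_*$ reads
\begin{equation}\label{eq:coth}
\coth\varrho\leq\coth\frac w2+\frac m{\sinh w},
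\end{equation}
so $m>0$. For any $\varrho\in[r_*,w/2)$ we have
\[
\chi(w-2\varrho)=m+\frac{2v\cosh(w-\varrho)}\lambda\leq m+\frac{2\sinh\varrho\cosh(w-\varrho)}{\sinh w}<m+1<\frac{4+m}3 .
\]
Hence $r_*>r$. It remains to show that the spike with apex $x$ has area at least $3\sigma(\eta_0)$, where
\[
\eta_0=\cosh(w-\varrho)-\cosh\varrho=2\sinh\tfrac w2\,\sinh(\tfrac w2-\varrho).
\]
We have $\sinh w-\sinh2\varrho=2\cosh(\frac w2+\varrho)\sinh(\frac w2-\varrho)\geq e^\varrho\eta_0$. Also $u\geq e^{-\varrho}$ and $\sinh2\varrho-\lambda\cosh2\varrho<\lambda m\leq\frac14$. Thus \eqref{eq:B} gives $ut\geq4\eta_0$, and it suffices to prove
\begin{equation}\label{eq:four}
4\sigma'(4\eta)\geq3\sigma'(\eta)\qquad\text{for }0<\eta\leq\eta_0 .
\end{equation}

From \eqref{eq:coth} we get $\eta_0\leq m\sinh\varrho\tanh\frac w2$. Using $\sinh w\geq2\tanh\frac w2$, we also get $\tanh\frac w2\leq(1+\frac m2)\tanh\varrho\leq(2+m)\tanh\frac\varrho2$. Moreover, $m<1$ implies $\tanh\varrho<\tanh\frac w2<\lambda$, so $u\geq\kappa^2\cosh\varrho$. Therefore
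\[
\frac{\kappa^2\eta_0}u\leq m\leq\frac14,\qquad\frac{\eta_0}{\cosh\varrho-1}\leq m(2+m)\leq\frac9{16}.
\]
Now replace $\eta\leq\eta_0$ by $4\eta$ in \eqref{eq:sigma}. By \eqref{eq:g}, the factor $g$ is multiplied by at least $\sqrt3$. The middle factor increases, since $\lambda>\tanh\frac\varrho2$. The last factor is multiplied by at least $\frac{25}{52}$. As $4\sqrt3\cdot\frac{25}{52}>3$, we obtain \eqref{eq:four}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
The first statement follows from Proposition~\ref{prop:AB} and Lemmas~\ref{lem:f} and~\ref{lem:B}. In the rest of this proof, constants may depend on $\lambda$ and $w$.

By the same lemmas, there is an $\varepsilon_0>0$ such that $\varepsilon<\varepsilon_0$ implies (A) with $\varrho-r=O(\varepsilon)$. By \eqref{eq:beta}, the three bases then cover $\partial B$ up to a total angle $O(\varepsilon)$. So we can place $T$ with centre $p$ in such a way that the endpoints of the bases, and the separating points $z_j\in\partial B\cap\partial K$, are within angle $O(\varepsilon)$ of the midpoints of the sides of $T$.

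By \eqref{eq:Dz}, the radial function of $D_z$ about $p$ is a smooth function of $\varrho$ and of the angle from $z$, in a neighbourhood of $\{r\}\times[-\frac\pi3,\frac\pi3]$. Hence the radial functions of $D_{z_1}\cap D_{z_2}\cap D_{z_3}$, and of the union of $B$ and the three spikes, both differ from that of $T$ by $O(\varepsilon)$. The body $K$ lies between these two sets, which proves the estimate.

If $\varepsilon\geq\varepsilon_0$, then $2S(\operatorname{diam}K)\leq V(T)+\varepsilon$ and \eqref{eq:Sprime} give $\operatorname{diam}K=O(\varepsilon)$, and the estimate is immediate.
\end{proof}

We will also need the triangle for small widths. For $\delta=w-2r$, equation \eqref{eq:radii} reads
\[
3\sinh\delta+3\lambda(\cosh\delta-1)=\sinh w-\lambda(\cosh w-1).
\]
Thus $\delta=w/3+O(w^2)$, and $V(T)$ extends to a smooth function of $(\lambda,w)\in[0,1]^2$ that vanishes for $w=0$. For $w\leq1$ we get
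\begin{equation}\label{eq:VT}
V(T)=\frac{w^2}{\sqrt3}+O(w^3),\qquad\frac{\partial V(T)}{\partial\lambda}=O(w).
\end{equation}

\begin{lemma}\label{lem:small}
There is an absolute constant $c_0>0$ such that, for any $\lambda$ and $w$, every admissible $K$ with $\operatorname{diam}K\leq2c_0$ satisfies $V(K)\geq V(T)$. Equality holds only if $K$ is congruent to $T$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:f} we may assume (B). Here $w\leq2c_0$ and $t=O(c_0^2)$, so \eqref{eq:B} gives $2\varrho\geq(1-O(c_0^2))w$. Since $\pi/4>1/\sqrt3$, \eqref{eq:VT} shows that $V(K)\geq\pi\varrho^2>V(T)$ if $c_0$ is small.
\end{proof}

\section{The isominwidth theorem for long bodies}\label{sec:long}

In this section $\lambda<1$, we use the notation of Section~\ref{ssec:rhombi}, and $M$ exceeds a sufficiently large absolute constant. Since
\[
m=\frac{\sinh(w-d)}{\sinh d},\qquad 0<M-m=\frac{\cosh(w-d)}{\cosh d}\leq1+|m|,
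\]
this is the same as assuming that $m$ is large, and then $M\asymp m$. We put
\[
\Phi_L(h)=V([a,q_h^+,b])+2S(|aq_h^+|),\qquad\Psi(L)=2\Phi_L(h_L).
\]
Thus $\Psi(L)=V(Q_L)$ whenever $Q_L$ is convex. The function $\Phi_L$ is strictly increasing, and $\Phi_L'\leq2\cosh d$ by Lemma~\ref{lem:var} and \eqref{eq:theta}.

\begin{lemma}\label{lem:half}
If a $\lambda$-convex body $K$ contains $a$ and $b$, and $H_h^+$ supports $K$ at $y$, then
\[
V([a,y,b])+S(|ay|)+S(|yb|)\geq\Phi_L(h),
\]
with equality only if $y=q_h^+$.
\end{lemma}
\begin{proof}
Let $w'$ be the distance of $a$ and $b$ from $H^+_h$. Let $s_1\leq s_2$ be the signed distances from $y$ to their orthogonal projections, so that $s_1+s_2>0$ does not depend on $y$. Let $E(s)$ be the signed area of the right triangle with legs $s,w'$ and hypotenuse $\ell$, minus $S(\ell)$. The left hand side equals the area of the quadrilateral spanned by $a$, $b$ and their projections, minus $E(s_1)+E(s_2)$. By \eqref{eq:right} and \eqref{eq:Sprime},
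\[
E'(s)=\frac{\sinh w'-\tan\xi(\ell)\,\sinh s\,\cosh w'}{1+\cosh\ell}.
\]
The numerator is strictly decreasing in $s$, and the denominator increases with $|s|$.

The $\lambda$-arcs from $y$ to $a$ and $b$ lie in $K$, so they do not cross $H_h^+$. For $s=s_2$ this means $\tan\xi\leq\tanh w'/\sinh s_2$, that is, the numerator is non-negative. If $s_1<s_2$, then $|s_1|<s_2$, and so $E'(s_1)>E'(s_2)$. This remains true while $y$ moves towards $q_h^+$. Hence $E(s_1)+E(s_2)$ strictly increases along the way.
\end{proof}

The difficulty in the next proposition is that the point of $K$ farthest from $H^\pm_h$ need not be $a$ or $b$. We show that any other farthest point costs more area than it saves.

\begin{prop}\label{prop:long}
There is an absolute constant $C_1\geq1$ such that the following holds for large $M$. If $K$ is admissible, $\operatorname{diam}K=2L\geq2c_0$ and $V(K)\leq V(\Lambda)$, then
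\[
L_*-C_1\leq L\leq L_*\qquad\text{and}\qquad V(K)\geq\Psi(L).
\]
In the last inequality, equality holds only if $K$ is congruent to $Q_L$.
\end{prop}
\begin{proof}
Let $[a,b]$ be a diameter of $K$, and let $H^\pm=H^\pm_{h^\pm}$ be the two supporting lines of $K$ of this form, touching $K$ at $y^\pm$. We use the coordinates $(\tau,x_2)$, where
\[
x=\bigl((1+x_2^2)^{1/2}\cosh\tau,\ (1+x_2^2)^{1/2}\sinh\tau,\ x_2\bigr).
\]
The area element is $d\tau\,dx_2$. Every $x\in K$ satisfies $x_0\cosh L+|x_1|\sinh L\leq\cosh2L$. Therefore
\begin{equation}\label{eq:diam}
|\tau|\leq L,\qquad x_0\leq2\cosh L,\qquad x_0-\cosh L\leq\frac{x_2^2}{2\cosh L}.
\end{equation}
For the last inequality, note that $x_0>\cosh L$ forces $|x_1|<\sinh L$, and so $x_2^2>x_0^2-\cosh^2L$.

As $\Lambda_L\subset K$ and $V(\Lambda)=2S(2L_*)$, we have $L\leq L_*$ and
\begin{equation}\label{eq:X}
X:=V(K\setminus\Lambda_L)\leq2S(2L_*)-2S(2L)\leq4(L_*-L)\sinh d .
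\end{equation}
Say that $K$ has \emph{height} $k$ if it contains a coordinate rectangle whose $\tau$-side is $\gg1$ and whose $x_2$-side is $\gg k$. Since $|x_2|<\sinh d$ on $\Lambda_L$, this implies
\begin{equation}\label{eq:height}
k\ll X+\sinh d .
\end{equation}

Let $Y_0=\max_K|x_2|$. Then $K$ has height $\min\{1,Y_0\}$. Indeed, let the maximum be attained at a point with $\tau=\tau_0$, say $\tau_0\geq0$. Along the segment from $b$ to this point, $x_2/(1+x_2^2)^{1/2}$ is proportional to $\sinh(\tau+L)$. So there is a suitable rectangle over $[\tau_0-c_0/2,\tau_0]$.

\medskip\noindent{\bf Step 1.} \emph{We have $L_*-L\ll1$.}

Let $k=\sinh w/\cosh L$. By \eqref{eq:Lstar}, $k\asymp e^{L_*-L}\sinh d$. We claim that $K$ has height $k$.

By \eqref{eq:diam}, $K\subset B(o,R)$ where $\cosh R=2\cosh L$. Every supporting line is therefore at distance at least $w-R$ from $o$, and $e^{w-R}\geq k/2$. If $k$ exceeds a suitable absolute constant, then the disc $B(o,w-R)\subset K$ contains the required rectangle.

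Now let $k\ll1$. We may assume that $Y_0\leq\frac12$. As $\tanh h^+\leq Y_0$, a point $x\in K$ farthest from $H^+$ satisfies
\[
\sinh w\leq x_0\sinh h^++|x_2|\cosh h^+\ll Y_0\cosh L .
\]
So $k\ll Y_0$, and the claim follows again.

Now \eqref{eq:X} and \eqref{eq:height} give $e^{L_*-L}\ll1+L_*-L$, which completes Step 1. Consequently,
\begin{equation}\label{eq:apriori}
\cosh L\asymp M\cosh d,\qquad X\ll\sinh d .
\end{equation}

\medskip\noindent{\bf Step 2.} \emph{We have $Y_0\ll\sinh d$, $\ \sinh h^\pm\asymp\sinh d$, and $y_0^\pm\asymp y_0^\pm-|y_1^\pm|\asymp\cosh d$.}

By \eqref{eq:height}, $\min\{1,Y_0\}\ll\sinh d$. So for the first estimate we may assume that $Y_0\geq1$ and $d\gg1$. Take $x\in\partial K$ with $|x_2|=Y_0$. By \eqref{eq:polygon}, $X\geq S(|ax|)+S(|xb|)-S(2L)$. By \eqref{eq:theta} and \eqref{eq:apriori}, this gives $\theta(|ax|)+\theta(|xb|)\leq\theta(2L)+O(1)$, and hence
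\[
\sinh\frac{|ax|}2\,\sinh\frac{|xb|}2\ll e^L\cosh d .
\]
On the other hand, $\cosh|ax|$ and $\cosh|xb|$ are at least $\sqrt2$, and their product is
\[
(1+Y_0^2)\cosh(L-\tau)\cosh(L+\tau)\gg Y_0^2e^{2L}.
\]
Thus $Y_0\ll\cosh d\ll\sinh d$.

In \eqref{eq:lens} we have $d-\varrho\leq\lambda/2\leq\frac12\min\{1,d\}$ for large $M$. So $\sinh h^\pm\geq\sinh\varrho\gg\sinh d$. Write $y^\pm=(\cosh h^\pm\cosh s,\ \sinh s,\ \pm\sinh h^\pm\cosh s)$. Then $\sinh h^\pm\cosh s\leq Y_0\ll\sinh d$, so $\sinh h^\pm\asymp\sinh d$ and $|s|\ll1$. The estimates for $y^\pm$ follow.

\medskip\noindent{\bf Step 3.} \emph{The case $h^+,h^-\geq h_L$.}

By \eqref{eq:polygon} for the quadrilateral $a\,y^+\,b\,y^-$ and Lemma~\ref{lem:half},
\[
V(K)\geq\Phi_L(h^+)+\Phi_L(h^-)\geq\Psi(L).
\]
Equality forces $y^\pm=q^\pm_{h_L}$, and then $K=Q_L$.

\medskip\noindent{\bf Step 4.} \emph{If $\min\{h^+,h^-\}<h_L$, then $V(K)>\Psi(L)$.}

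We may assume that $h=h^+\leq h^-$. Let $x\in\partial K$ be farthest from $H^+$, and put $Y=-x_2$. By symmetry we may assume that $x_1\geq0$. As $w(K)\geq w$,
\begin{equation}\label{eq:far}
(x_0-\cosh L)\sinh h+Y\cosh h\geq(\sinh h_L-\sinh h)\cosh L\geq(h_L-h)\cosh h\cosh L .
\end{equation}
By \eqref{eq:diam}, \eqref{eq:apriori} and Step 2, we have $x_0-\cosh L\leq|Y|/2$. Hence $Y>0$ and $h_L-h\leq2Y/\cosh L$. Since $\Phi_L'\leq2\cosh d$, the area saved is
\begin{equation}\label{eq:loss}
\Psi(L)-2\Phi_L(h)\ll Y/M .
\end{equation}

We show that $x$ costs area $\gg Y$. By \eqref{eq:far}, $\cosh L-x_0\leq Y\coth h\ll Y/\lambda$. Put $\omega=Y/(\lambda\cosh L)$, and note that $\omega\ll1/M$. Using $x_1^2=x_0^2-1-Y^2$, we see that all coordinates of $x-a$ are $O(Y/\lambda)$. Consequently,
\begin{equation}\label{eq:x}
x_0=(1+O(\omega))\cosh L,\qquad x_0-x_1=\frac{1+Y^2}{x_0+x_1}=(1+O(\omega))(1+Y^2)e^{-L}.
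\end{equation}
Let $y=y^-$. By Step 2, $\cosh|ay|\asymp\cosh L\cosh d$ and $\cosh|xy|-\cosh|ay|=O(Y\cosh d/\lambda)$. Hence $|xy|-|ay|=O(\omega)$, and
\begin{equation}\label{eq:Sxy}
S(|xy|)-S(|ay|)=O(\omega\sinh d)=O(Y/M).
\end{equation}

Next let $P(z)=z_0\sinh L-z_1\cosh L=(z_0-z_1)\cosh L-z_0e^{-L}$. We have $P(y)\asymp M\cosh^2d$ by Step 2, and $P(x)=O(Y^2+\omega)$ by \eqref{eq:x}. So $|y_2|\,P(x)=O(Y\cosh^2d)$, and for large $M$,
\[
-\det(a,x,y)=Y\,P(y)-|y_2|\,P(x)\asymp YM\cosh^2d .
\]
As $-\det(a,b,y)=-|y_2|\sinh2L<0$, the line $ay$ separates $x$ from $b$. Thus $a,x,y,b,y^+$ lie on $\partial K$ in this cyclic order. By \eqref{eq:x},
\[
\cosh|ax|=(x_0-x_1)\cosh L+x_1e^{-L}\asymp1+Y^2\ll\cosh^2d .
\]
Therefore the denominator in \eqref{eq:Euler} is $\asymp M\cosh^2d$, and $V([a,x,y])\gg\min\{1,Y\}$.

If $Y\geq1$, then $\lambda\gg1$ and $\sinh(|ax|/2)\asymp Y\ll\cosh d$. In this case $S'(\ell)=\sinh d\tanh\frac\ell2\tanh\theta(\ell)\gg Y$ for $|ax|-\frac12\leq\ell\leq|ax|$, so $S(|ax|)\gg Y$. Thus in all cases
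\begin{equation}\label{eq:gain}
V([a,x,y])+S(|ax|)\geq c_1Y
\end{equation}
for an absolute constant $c_1>0$.

Finally, apply \eqref{eq:polygon} to the pentagon $a\,x\,y\,b\,y^+$. By Lemma~\ref{lem:half}, \eqref{eq:Sxy}, \eqref{eq:gain} and \eqref{eq:loss},
\[
V(K)\geq\Phi_L(h^+)+\Phi_L(h^-)+c_1Y-O(Y/M)\geq\Psi(L)+c_1Y-O(Y/M)>\Psi(L)
\]
for large $M$.
\end{proof}

It remains to minimize $\Psi$. With $\ell$ and $\gamma$ as in Section~\ref{ssec:rhombi}, let
\begin{equation}\label{eq:G}
G(L)=\frac{\sinh L}{\sinh w}\,\tan\xi(\ell)+\frac{1+\cosh\ell}{\cosh^2L}-1 .
\end{equation}
The first term is $\tan\gamma\tan\xi$.

\begin{lemma}\label{lem:Q}
For large $M$, the function $G$ has exactly one zero $L_0$ in $[L_*-C_1,L_*]$. It is a simple zero, $L_0<L_*$, and $L_0$ is the unique minimum point of $\Psi$ on this interval. The rhombus $Q:=Q_{L_0}$ is admissible, and it satisfies $V(Q)<V(\Lambda)$ and \eqref{eq:VQ}.
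\end{lemma}
\begin{proof}
We have $\Psi(L)=4V([a,o,q^+_{h_L}])+4S(\ell)$ and $dh_L/dL=-\tanh h_L\tanh L$. So \eqref{eq:right} and \eqref{eq:Sprime} give
\[
\Psi'(L)=\frac{4\sinh w\cosh L}{\cosh\ell\,(1+\cosh\ell)}\,G(L).
\]
On our interval, $\cosh L\asymp M\cosh d$ and $\cosh\ell\asymp M\cosh^2d$. Hence $\tan\xi=(1-O(1/M))\sinh d$ by \eqref{eq:theta}.

By \eqref{eq:Lstar}, the first term of $G$ is $e^{L-L_*}(1+O(1/M))$. Since $\ell$ increases with $L$, the derivative of this term is at least the term itself. The second term is $O(1/M)$, and its derivative is at least $-2$ times its value. Therefore $G'>0$ and $G(L_*-C_1)<0$ for large $M$. At $L_*$ the first term equals $1$, so $G(L_*)>0$. This proves the statements about $L_0$, and shows that $\Psi(L_0)<\Psi(L_*)=V(\Lambda)$.

At $L_0$ we have $\frac12\leq\tan\gamma\tan\xi<1$. The angle of $Q$ at $a$ is less than $\pi$, because $\tan\angle(o,a,q^+_{h_{L_0}})\tan\xi\leq\sinh d/\sinh L_0<1$. So $Q$ is admissible by Lemma~\ref{lem:widthQ}. Finally, $2S(2L_0)\leq V(Q)\leq2S(2L_*)$, and both bounds equal $4(\log M+O(1))\sinh d$ by \eqref{eq:theta} and \eqref{eq:Lstar}. This is \eqref{eq:VQ}.
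\end{proof}

Lemma~\ref{lem:small}, Proposition~\ref{prop:long} and Lemma~\ref{lem:Q} together give the following statement.

\begin{theorem}\label{thm:dichotomy}
There is an absolute constant $C_2$ such that if $m\geq C_2$, then every admissible $K$ satisfies $V(K)\geq\min\{V(T),V(Q)\}$. Equality is possible only if $K$ is congruent to $T$ or to $Q$.
\end{theorem}

\section{The transition from triangles to rhombi}\label{sec:transition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $w\leq w_0$, where $w_0\leq1$ is a small absolute constant. First let $m\leq C_2$, so that $\lambda\gg w$. By \eqref{eq:Sprime} and \eqref{eq:VT}, every admissible $K$ of diameter at least $2c_0$ satisfies
\begin{equation}\label{eq:longT}
V(K)\geq2S(2c_0)\gg\lambda\gg w,\qquad\text{and hence }V(K)>V(T).
\end{equation}
By Lemma~\ref{lem:small}, $T$ is the unique minimizer in this range.

In the range $m\geq C_2$, Theorem~\ref{thm:dichotomy} applies, and we consider $V(Q)-V(T)$ as a function of $\lambda$. It is positive when $m=C_2$ by \eqref{eq:longT}, and it is negative for small $\lambda$ by \eqref{eq:VQ}. The simple zero $L_0$ depends smoothly on $\lambda$, and $\Psi'(L_0)=0$. Therefore
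\[
\frac{dV(Q)}{d\lambda}=4\,\frac{\partial S}{\partial\lambda}(\ell)\geq4\int_0^\ell\tanh^2\frac s2\,ds\gg1
\]
by \eqref{eq:Sprime}, as $\ell\geq L_0\gg1$. In view of \eqref{eq:VT}, $V(Q)-V(T)$ is strictly increasing if $w_0$ is small. So it has exactly one zero $\lambda_c=\lambda_c(w)$.

Here $m\asymp w/\lambda_c$, and \eqref{eq:VQ} and \eqref{eq:VT} give
\[
4\lambda_c\Bigl(\log\frac w{\lambda_c}+O(1)\Bigr)=(1+O(w))\frac{w^2}{\sqrt3}.
\]
Hence $\log(w/\lambda_c)\sim\log(1/w)$ as $w\to0$, and the asymptotic formula follows.

(b) Let $w\geq w_0$ and $m\geq C_2$. By Theorem~\ref{thm:dichotomy}, it suffices to show that $V(T)>V(Q)$ for large $m$. Equation \eqref{eq:radii} can be written as $3\sinh(d+w-2r)=(4+m)\sinh d$. Hence
\[
\sinh(w-d)<3\sinh(d+w-2r)\leq\sinh(d+w-2r+\log3),
\]
and so $r<d+1$. The vertices of $T$ are at distance $w-r\geq w_0/2$ from its centre. They therefore span a geodesic triangle of area at least an absolute constant $c_2>0$, whose side $\ell_T$ satisfies
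\[
\sinh\frac{\ell_T}2=\frac{\sqrt3}2\sinh(w-r)\gg e^{w-d}\geq2m\sinh d .
\]
Thus $\theta(\ell_T)\geq\log(\lambda m)-O(1)$. From $V(T)\geq c_2+3S(\ell_T)$, \eqref{eq:theta} and \eqref{eq:VQ}, we obtain
\[
V(T)-V(Q)\geq c_2+\Bigl(2\log m-6\log\frac1\lambda-O(1)\Bigr)\sinh d .
\]
Since $\log(1/\lambda)\sinh d\to0$ as $\lambda\to0$, the right hand side is positive whenever $\lambda$ is below some absolute constant. For all other $\lambda$, it is positive as soon as $m$ exceeds an absolute constant $C\geq C_2$.
\end{proof}

\end{document}
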